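# Explicit near-fully X-Ramanujan graphs by cutting words in half

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Donnell and Wu gave a deterministic polynomial-time construction of permutations on which every bounded self-adjoint matrix polynomial has nearly the same nontrivial spectrum as in the regular representation. We give a short proof of their theorem. Its only nontrivial outside input is the Margulis–Gabber–Galil expander, with an unspecified spectral gap. The main step is a recursion that compares words of length $\ell$ with words of length $\ell/2$. The construction also gives every large even number of points, and logarithmic girth.

## 1. Introduction

Let $\Gamma=\mathbb Z_2^{*d}*\mathbb Z^{*e}$, with word length $|w|$ and left regular representation $\lambda$. An *$N$-lift* is an action of $\Gamma$ on an $N$-point set $V$ in which the generators of the $\mathbb Z_2$ factors act as perfect matchings. Let $\pi$ be the resulting representation on $\mathbf 1^\perp\subset\mathbb C^V$.

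A *polynomial* is a finite sum $p=\sum_w a_w w$ with square matrix coefficients. Its degree is the largest $|w|$ that occurs, and its adjoint is $\sum_w a_w^*w^{-1}$. We put $\pi(p)=\sum_w\pi(w)\otimes a_w$, and define $\lambda(p)$ in the same way.

Fix $d,e\ge0$, $r,k\ge1$ and $R,\varepsilon>0$. Constants may depend on these parameters. Call a lift **good** if $\operatorname{spec}\pi(p)$ and $\operatorname{spec}\lambda(p)$ are within Hausdorff distance $\varepsilon$ for every self-adjoint $p$ of degree at most $k$ whose coefficients have size at most $r\times r$ and Frobenius norm at most $R$.

**Theorem 1.** *There is a deterministic algorithm that, given any sufficiently large even $N$, outputs a good $N$-lift in time $\operatorname{poly}(N)$. Moreover, no $w\neq1$ with $|w|\le\gamma\log N$ has a fixed point, where $\gamma=\gamma(d,e)>0$.*

Rounding $N$ up gives the main theorem of O'Donnell and Wu [OW, Theorem 10.13], which produces a good lift on $N+o(N)$ points.

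If $p$ has $0$–$1$ coefficients, then $\lambda(p)$ is the adjacency operator of an infinite graph $\mathfrak X$. For any lift, $\mathfrak X$ covers the corresponding finite graph through the maps $(w,j)\mapsto(wx,j)$, $x\in V$. For a good lift, that finite graph is therefore $\varepsilon$-near fully $\mathfrak X$-Ramanujan in the sense of [OW].

### Previous work

Bordenave and Collins [BC] proved that a uniformly random lift is good with high probability, extending Friedman's theorem [Fr]. O'Donnell and Wu derandomized this, following [BL, MOP]. They rerun the Bordenave–Collins argument with limited independence to obtain a small lift. They enlarge it by repeated $2$-lifts, which they analyze by encoding nonbacktracking walks. A matrix Ihara–Bass formula and a linearization theorem complete the proof. I know of no other proof, and recent applications such as [HMZ, LW] rely on this one.

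The polynomial method of Chen, Garza-Vargas, Tropp and van Handel [CGTV] gives a much shorter proof for random permutations; see [BJ] for groups with torsion. Derandomizing it directly with $\Theta(\log N)$-wise independent permutations takes quasi-polynomial time.

For the single polynomial defining a regular graph, Alon [Al] constructs near-Ramanujan graphs of every large admissible size, and the recent preprint [OA] gives exactly Ramanujan graphs. Wang, Lau and Zhou [WLZ] obtain deterministic near-Ramanujan lifts when the degree is at least polylogarithmic.

### What is new

The contribution is the proof. It uses no prior strong convergence theorem, walk encoding, nonbacktracking operator, linearization, $1/N$ expansion or tower of lifts. It has four steps.

1. By taking powers, it suffices to bound $\|\pi(f)\|$ by $\exp(\eta L)$ times the $\ell^2$-norm of the coefficients, for a few *scalar* polynomials $f$ of large degree $L$ and a small constant $\eta$ (§2).
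2. We choose matchings greedily and shuffle them locally along an expander (§3).
3. We integrate by parts near the middle of each word. This shows that doubling the degree costs only a polynomial factor. The total loss is $\exp(O(\log^2L))$, which step 1 tolerates (§4).
4. We fix the random bits by conditional expectations (§5).

Section 6 recovers the short-seed and nonbacktracking versions of the theorem in [OW]. It is not needed for Theorem 1. We do not reprove the Bordenave–Collins theorem or the intermediate theorem of [OW] on random signings, since the argument bypasses both.

Several ingredients are known ideas. Step 1 is the power trick associated with Haagerup's inequality [Ha, CHH]. The greedy switching is in the style of Erdős and Sachs [ES], and the shuffle resembles swap-or-not [HMR]. Lemma 7 adapts the exchangeable-pairs argument of Paulin, Mackey and Tropp [PMT]. All of these are proved below in the form we need.

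## 2. A crude scalar bound suffices

**Reduction to matchings.** Embed each factor $\mathbb Z$ in its own copy of $\mathbb Z_2*\mathbb Z_2$, sending its generator to the product of the two involutions. Add unused $\mathbb Z_2$ factors if there are fewer than two. This embeds $\Gamma$ in a free product of copies of $\mathbb Z_2$ and at most doubles lengths. The regular representation of the larger group restricts to a multiple of that of $\Gamma$, so spectra are unchanged.

Hence we may assume that $\Gamma=\mathbb Z_2^{*d}$ with $d\ge2$. Its generators are called *letters*. We identify group elements with reduced words, that is, words with no two equal adjacent letters. For a scalar polynomial $f=\sum_w f(w)w$, put $|f|_2=(\sum_w|f(w)|^2)^{1/2}$.

**Lemma 2.** *There are constants $\eta>0$ and $C\ge1$ with the following property. For every large $L$ one can compute, in time $2^{O(L)}$, a set $\mathcal F_L$ of at most $C$ nonzero scalar polynomials, of degree at most $L$ and with Gaussian rational coefficients, such that a lift is good whenever*

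* **(a)** *no $w\ne1$ with $|w|\le L$ has a fixed point, and*
* **(b)** *$\|\pi(f)\|\le\exp(\eta L)\,|f|_2$ for all $f\in\mathcal F_L$.*

*Proof.* Let $b$ bound $\sum_w\|a_w\|$ for all $p$ in the definition of a good lift. For $x\in[-b,b]$, put $Q=4b^2-(p-x)^2$. Then
$$\|\pi(Q)\|=4b^2-\operatorname{dist}(x,\operatorname{spec}\pi(p))^2,$$
and likewise for $\lambda$. Taking $x$ in either spectrum shows that the lift is good if $\|\pi(Q)\|$ and $\|\lambda(Q)\|$ differ by at most $\varepsilon^2$ for all such $Q$.

These $Q$ have bounded degree, size and coefficients. Both norms are $1$-Lipschitz with respect to the sum of the norms of the coefficients. Passing to a net, it is enough to prove
$$\big|\,\|\pi(Q)\|-\|\lambda(Q)\|\,\big|\le\delta:=\varepsilon^2/2$$
for $Q$ in a fixed finite set $\mathcal Q$ of self-adjoint polynomials of degree at most $2k$ with Gaussian rational entries.

*Upper bound.* Put $t=\lfloor L/2k\rfloor\ge L/4k$. View each $Q^t$, $Q\in\mathcal Q$, as a matrix of scalar polynomials, and let $\mathcal F_L$ consist of all the nonzero entries. Applying $\lambda(Q^t)$ to a basis vector shows that each entry $f$ of $Q^t$ has $|f|_2\le\|\lambda(Q)\|^t$. So (b) gives
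$$\|\pi(Q)\|^t=\|\pi(Q^t)\|\le r\exp(\eta L)\,\|\lambda(Q)\|^t .$$
Thus $\|\pi(Q)\|\le r^{1/t}\exp(4k\eta)\|\lambda(Q)\|\le\|\lambda(Q)\|+\delta$ for small $\eta$ and large $L$.

*Lower bound.* For each $Q\in\mathcal Q$, fix a finitely supported vector $\xi\ne0$ with $\|\lambda(Q)\xi\|\ge(\|\lambda(Q)\|-\delta)\|\xi\|$. Right translations commute with $\lambda(Q)$, so subtracting a distant right translate of $\xi$ multiplies both sides by $\sqrt2$. We may therefore assume $\sum_w\xi(w)=0$.

Fix $x\in V$. The map $w\mapsto wx$ is equivariant, and by (a) it is injective on words of length at most $L/2$. For large $L$ these include the supports of $\xi$ and $\lambda(Q)\xi$. The image of $\xi$ has sum zero, and it witnesses $\|\pi(Q)\|\ge\|\lambda(Q)\|-\delta$. ∎

## 3. Locally shuffled matchings

We identify permutations with their matrices. The following is our one outside input.

**Expander theorem** ([GG]; see [HLW, §8]). *Consider the $8$-regular multigraph on $\mathbb Z_n^2$ given by the maps sending $(x,y)$ to $(x+2y,y)$, $(x+2y+1,y)$, $(x,y+2x)$ and $(x,y+2x+1)$, together with their inverses. Its second eigenvalue is at most an absolute constant less than $8$.*

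**Lemma 3.** *There is $T=T(d)$ such that on any set $V$ of $N\ge4$ points there are explicit involutions $\tau_1,\dots,\tau_T$, at most seven of them distinct, for which*
$$W=\tfrac{I+\tau_T}{2}\cdots\tfrac{I+\tau_1}{2}$$
*has norm at most $1/(2d)$ on $\mathbf 1^\perp$. The involutions may have fixed points.*

*Proof.* Put $n=\lfloor\sqrt N\rfloor$ and regard $\mathbb Z_n^2$ as a subset of $V$. Let $\tau_1,\tau_2,\tau_3$ be the maps $(x,y)\mapsto(a-x,y)$ with $a=0,\,2y,\,2y+1$. Let $\tau_4,\tau_5,\tau_6$ be the same maps with the coordinates exchanged. These six fix the other $N-n^2\le n^2$ points. Let $\tau_7$ swap those points with distinct points of $\mathbb Z_n^2$.

Take $z\perp\mathbf 1$ and put $\beta=\max_{j\le7}\|z-\tau_jz\|$. Each map in the expander theorem is a product of two of our involutions. So on $\mathbb Z_n^2$ the vector $z$ is within $\ell^2$-distance $O(\beta)$ of a constant. Using $\tau_7$, the same holds on all of $V$. Hence $\|z\|=O(\beta)$.

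Put $z_0=z$ and $z_j=\frac{I+\tau_j}2z_{j-1}$. These steps are orthogonal projections, and $\tau_jz_j=z_j$. Therefore
$$\|z-\tau_jz\|^2\le4\|z-z_j\|^2\le28\sum_{h=1}^7\|z_{h-1}-z_h\|^2=28\big(\|z\|^2-\|z_7\|^2\big).$$
So the seven steps contract $\mathbf 1^\perp$ by an absolute factor less than $1$. Repeat the list $O(\log d)$ times. ∎

Let $H$ be the graph on $V$ whose edges are the transpositions of the $\tau_j$. Its maximum degree is at most $7$. We now add a perfect matching $\mu_s$ for each letter $s$. Label the edges of $\mu_s$ by $s$ and those of $H$ by $1$. The *label* of a walk is the product in $\Gamma$ of its edge labels, written from right to left.

**Lemma 4.** *Let $N$ be large and even, and put $g=\lfloor\frac12\log_{d+7}N\rfloor$. In polynomial time one can find perfect matchings $\mu_s$ such that, in the union of $H$ and these matchings,*
$$\text{every closed walk of length at most } g \text{ has label }1.\tag{1}$$

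*Proof.* Build the matchings one after another. Call two vertices *far* if their distance in the current graph is at least $g$. We only insert edges between far vertices, so no matching edge ever lies on a cycle of length at most $g$. Each vertex is far from all but $O(\sqrt N)$ vertices.

Suppose $\mu_s$ leaves $x$ unmatched. If some unmatched vertex is far from $x$, join the two. Otherwise only $O(\sqrt N)$ vertices are unmatched. Choose another unmatched vertex $y$, and an edge $x'y'$ of $\mu_s$ whose ends are both far from $x$ and from $y$.

Delete $x'y'$. Its ends are now far from each other, because it lay on no short cycle. Insert $xx'$. Since $y'$ was far from each of $x,x',y$, it is still far from $y$. Insert $yy'$. In either case the matching has grown, so the process ends with perfect matchings.

A closed walk of positive length contains a consecutive part that is either a cycle or one edge traversed back and forth. If the walk has length at most $g$, this part has label $1$. Deleting it and using induction gives (1). ∎

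**The random lift.** For each letter $s$, each $j\le T$ and each transposition of $\tau_j$, toss an independent fair coin. We say this coin has *colour* $s$. Let $\tau_{s,j}$ be the product of those transpositions of $\tau_j$ whose coin for $(s,j)$ shows heads. Define
$$\rho_s=\tau_{s,T}\cdots\tau_{s,1},\qquad \sigma_s=\rho_s\mu_s\rho_s^{-1},\qquad M_s=\mathbb E\,\sigma_s .$$
The perfect matchings $\sigma_s$ form our lift. Note that $\mathbb E\rho_s=W$.

Number the coins $i=1,2,\dots$. For a function $X$ of the coins, let $X^{(i)}$ be its value with coin $i$ flipped, and put $\partial_iX=\frac12(X-X^{(i)})$.

If coin $i$ has colour $s$, let $B_i$ be the ball of radius $2T+1$ in $H\cup\mu_s$ about one end of its transposition. Let $P_i$ be the coordinate projection onto $B_i$. Finally, put
$$K=T\cdot9^{2T+1},\qquad L=\lfloor g/(4T+2)\rfloor-1 .$$

**Lemma 5.** *Every outcome satisfies condition (a) of Lemma 2. In addition:*

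* **(P1)** *If coin $i$ has colour $s$, then $\partial_i\sigma_s=P_i(\partial_i\sigma_s)P_i$. The sum of the $P_i$ over the coins of one colour is at most $KI$.*
* **(P2)** *Let coin $i$ have colour $s$. Let $s_1,\dots,s_t$ be letters with $t\le2L$ and $s_1\cdots s_t\notin\{1,s\}$ in $\Gamma$. Let each $A_j$ be either $M_{s_j}$ or any possible value of $\sigma_{s_j}$. Then $P_iA_1\cdots A_tP_i=0$.*
* **(P3)** *$M_s$ has norm at most $1/(2d)$ on $\mathbf 1^\perp$.*

*Proof.* Computing $\sigma_s(x)$ traces a walk from $x$ in $H\cup\mu_s$, with label $s$ and length at most $2T+1$. So (a) follows from (1).

(P1) Each step of this computation reads at most one coin, whose transposition contains the current vertex. If $x\notin B_i$, coin $i$ is never read. Thus $\partial_i\sigma_s=(\partial_i\sigma_s)P_i$, and the first claim follows because $\partial_i\sigma_s$ is symmetric. The second holds because $H\cup\mu_s$ has degree at most $8$ and each vertex meets at most $T$ coins of colour $s$.

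(P2) By averaging, we may assume each $A_j$ is a value of $\sigma_{s_j}$. Suppose the product maps $x\in B_i$ to $y\in B_i$. Follow the associated walk from $x$ to $y$, and return to $x$ in $H\cup\mu_s$ through the centre of $B_i$. The return trip has label $1$ or $s$. The closed walk has length at most $(2L+2)(2T+1)\le g$, so (1) forces $s_1\cdots s_t\in\{1,s\}$.

(P3) The point $\rho_s(x)$ depends only on coins in the ball of radius $T$ about $x$ in $H$. By (1), the balls about $x$ and $\mu_sx$ are disjoint. So $\rho_s(x)$ and $\rho_s(\mu_sx)$ are independent. Writing $\delta_x$ for the basis vectors, we get
$$M_s=\sum_x\mathbb E\big[(\rho_s\delta_{\mu_sx})(\rho_s\delta_x)^*\big]=W\mu_sW^*.$$
Now apply Lemma 3. ∎

## 4. The halving inequality

Apart from the $P_i$, all matrices in this section preserve both $\mathbb C\mathbf 1$ and $\mathbf 1^\perp$. Relations involving $P_i$ are read on $\mathbb C^V$, with $\pi(w)$ denoting the full permutation matrix. **All other norms, traces and matrix inequalities are taken on $\mathbf 1^\perp$.**

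For a random matrix, put $\|X\|_q=(\mathbb E\operatorname{tr}|X|^q)^{1/q}$, with the unnormalized trace. Up to scaling this is the Schatten norm of a block-diagonal matrix, so the triangle and Hölder inequalities hold. Fix an even integer $q\ge4$ and define
$$c(\ell)=\max\big\{\|\pi(f)\|_q:\ f\text{ scalar},\ \deg f\le\ell,\ |f|_2\le1\big\}.$$
Here $f$ is nonrandom. Clearly $c(0)\le N^{1/q}$.

**Proposition 6.** *For $1\le\ell\le L$,*
$$c(\ell)\le8Kq\sqrt\ell\;c(\lfloor\ell/2\rfloor).$$

For a family $Z=(Z_i)$ of random matrices indexed by the coins, write
$$[Z]=\max\Big\{\Big\|\sum_iZ_i^*Z_i\Big\|_{q/2},\ \Big\|\sum_iZ_iZ_i^*\Big\|_{q/2}\Big\}^{1/2}.$$
Call the family *odd* if each $Z_i$ changes sign when coin $i$ is flipped. For example, $\partial X=(\partial_iX)$ is odd.

**Lemma 7 (integration by parts).** *If $X$ is Hermitian and $Y$ is odd, then*
$$\Big|\sum_i\mathbb E\operatorname{tr}(Y_iX^{q-1})\Big|\le(q-1)\,[Y]\,[\partial X]\,\|X\|_q^{q-2}.$$

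*Proof.* Let $a$ and $b$ run through orthonormal eigenbases of $X$ and $X^{(i)}$, with eigenvalues $\alpha$ and $\beta$. Put $\kappa=\sum_{j=0}^{q-2}\alpha^j\beta^{q-2-j}$. Then $a^*\partial_i(X^{q-1})b=\kappa\,a^*(\partial_iX)b$. Since $Y$ is odd,
$$\mathbb E\operatorname{tr}(Y_iX^{q-1})=\mathbb E\operatorname{tr}\big(Y_i\,\partial_i(X^{q-1})\big)=\mathbb E\sum_{a,b}\kappa\,(b^*Y_ia)\,\big(a^*(\partial_iX)b\big).$$
By the weighted AM–GM inequality, $|\kappa|\le\frac{q-1}2(\alpha^{q-2}+\beta^{q-2})$. Cauchy–Schwarz now bounds the sum in the lemma by $\frac{q-1}2\sqrt{S(Y)S(\partial X)}$, where
$$\begin{aligned}S(Z)&=\sum_i\mathbb E\sum_{a,b}|b^*Z_ia|^2(\alpha^{q-2}+\beta^{q-2})\\&=\sum_i\mathbb E\operatorname{tr}\big(Z_i^*Z_iX^{q-2}+Z_iZ_i^*(X^{(i)})^{q-2}\big).\end{aligned}$$
For odd $Z$, flipping coin $i$ leaves $Z_iZ_i^*$ unchanged. So we may replace $X^{(i)}$ by $X$ in the last expectation. Hölder's inequality then gives $S(Z)\le2[Z]^2\|X\|_q^{q-2}$. ∎

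For a word $m=s_1\cdots s_t$, put $M(m)=M_{s_1}\cdots M_{s_t}$, with $M(1)=I$. By (P3),
$$\sum_m\|M(m)\|\le\sum_{t\ge0}d^t(2d)^{-t}=2.\tag{2}$$

The next lemma is the key estimate. When words are cut into two pieces of length at most $h$, orthogonality removes one of the pieces. We therefore pay $c(h)$ once rather than twice.

**Lemma 8 (cut words).** *Fix a word $m$ and an integer $h\ge0$. Let $D_i$ be random Hermitian matrices with*
$$D_i=P_iD_iP_i,\qquad D_i\mathbf 1=0,\qquad\|D_i\|\le1.\tag{3}$$
*Let $\varphi(u,s,v)$ be nonrandom scalars, indexed by words $u,v$ and a letter $s$. Assume they vanish unless $|u|,|v|\le h$ and the concatenation $umsv$ is reduced and has length at most $L$. For a coin $i$ of colour $s$, put*
$$Z_i=\sum_{u,v}\varphi(u,s,v)\,\pi(u)M(m)D_i\,\pi(v).$$
*Then $[Z]\le\sqrt K\,\|M(m)\|\,c(h)\,|\varphi|_2$, where $|\varphi|_2^2=\sum_{u,s,v}|\varphi(u,s,v)|^2$.*

*Proof.* By (3) and (P1), the sum of $D_i^2$ over the coins of one colour is at most $KI$.

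Write $Z_i=\sum_u\pi(u)M(m)D_iF_{s,u}$, where $F_{s,u}=\sum_v\varphi(u,s,v)\pi(v)$. If $u\ne u'$ both contribute, then $um$ and $u'm$ are distinct reduced words, neither ending in $s$. Hence $(um)^{-1}u'm\notin\{1,s\}$, and (P2) gives
$$P_iM(m)^*\pi(u)^*\pi(u')M(m)P_i=0.$$
The cross terms in $Z_i^*Z_i$ therefore vanish:
$$Z_i^*Z_i=\sum_uF_{s,u}^*D_iM(m)^*M(m)D_iF_{s,u}.$$
Summing over the coins gives
$$\sum_iZ_i^*Z_i\preceq K\|M(m)\|^2\sum_{s,u}F_{s,u}^*F_{s,u}.$$
By the definition of $c(h)$,
$$\|F_{s,u}^*F_{s,u}\|_{q/2}=\|F_{s,u}\|_q^2\le c(h)^2\sum_v|\varphi(u,s,v)|^2.$$
The triangle inequality now bounds the first term in $[Z]$.

For the second term, write $Z_i=\sum_vG_{s,v}M(m)D_i\pi(v)$, where $G_{s,v}=\sum_u\varphi(u,s,v)\pi(u)$. If $v\ne v'$ both contribute, neither begins with $s$, so $P_i\pi(v)\pi(v')^*P_i=0$ by (P2). Thus
$$Z_iZ_i^*=\sum_vG_{s,v}M(m)D_i^2M(m)^*G_{s,v}^*.$$
It follows that $\sum_iZ_iZ_i^*\preceq K\|M(m)\|^2\sum_{s,v}G_{s,v}G_{s,v}^*$, and we finish as before. ∎

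*Proof of Proposition 6.* We first observe that if coin $i$ has colour $s$ and $umsv$ is reduced of length at most $L$, then
$$\pi(u)M(m)P_i\quad\text{and}\quad P_i\pi(v)\quad\text{do not depend on coin } i.\tag{4}$$
To see this for the first product, flip the coin in one factor $\sigma_s$ at a time. By (P1), each resulting difference contains a factor $P_iAP_i$, where $A$ corresponds to a nonempty suffix of $um$. This suffix is reduced and does not end in $s$, so $P_iAP_i=0$ by (P2). The claim for $P_i\pi(v)$ follows by taking adjoints.

Let $f$ be self-adjoint, with $\deg f\le\ell$ and $|f|_2\le1$. Put $X=\pi(f)$ and $h=\lfloor\ell/2\rfloor$.

*Step 1: the derivative.* For a coin $i$ of colour $s$, telescoping and (4) give
$$\partial_iX=\sum_{u,v:\ usv\text{ reduced}}f(usv)\,\pi(u)(\partial_i\sigma_s)\pi(v).$$
The matrices $\partial_i\sigma_s$ satisfy (3). Each word in the support of $f$ has at most $\ell$ factorizations $usv$. So Lemma 8, with $m=1$ and with $\ell$ in place of $h$, yields
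$$[\partial X]\le\sqrt{K\ell}\;c(\ell).\tag{5}$$

*Step 2: cutting in the middle.* For a coin $i$ of colour $s$, let $\Delta_i$ be the conditional expectation of $\partial_i\sigma_s$ given coins $1,\dots,i$. These are the martingale differences of $\sigma_s$, so
$$\sigma_s-M_s=\sum_{i\text{ of colour }s}\Delta_i.$$
The family $(\Delta_i)$ is odd and satisfies (3).

Split each word in the support of $f$ as $w=uw'$, where $|u|=\lfloor|w|/2\rfloor$. Replace the letters of $w'$ by their means, one at a time from the left. This gives the identity
$$\pi(w)=\pi(u)M(w')+\sum_{w'=msv}\pi(u)M(m)(\sigma_s-M_s)\pi(v).$$
In every term, $|u|,|v|\le h$. Multiply by $f(w)$, sum over $w$, and group the terms by the argument of $M$. We obtain
$$X=\sum_m\Big(\pi(f_m)M(m)+\sum_iY_{m,i}\Big),\tag{6}$$
where, for $i$ of colour $s$,
$$f_m=\sum_uf(um)\,u,\qquad Y_{m,i}=\sum_{u,v}f(umsv)\,\pi(u)M(m)\Delta_i\pi(v).$$
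These sums run over the reduced concatenations $w=um$, respectively $w=umsv$, with $|u|=\lfloor|w|/2\rfloor$.

For fixed $m$, a word $w$ has at most one factorization of each kind. So both coefficient arrays have $\ell^2$-norm at most $1$. The definition of $c(h)$ and Lemma 8 give
$$\|\pi(f_m)M(m)\|_q\le\|M(m)\|\,c(h),\qquad[Y_m]\le\sqrt K\,\|M(m)\|\,c(h).\tag{7}$$
By (4), each family $Y_m=(Y_{m,i})_i$ is odd.

*Step 3: the recursion.* Substitute (6) for the first factor in $\|X\|_q^q=\mathbb E\operatorname{tr}(X\cdot X^{q-1})$. Apply Hölder's inequality to the terms $\pi(f_m)M(m)$ and Lemma 7 to the families $Y_m$. By (2), (5) and (7),
$$\|X\|_q^q\le2c(h)\|X\|_q^{q-1}+2(q-1)K\sqrt\ell\;c(h)\,c(\ell)\,\|X\|_q^{q-2}.$$
Since $\|X\|_q\le c(\ell)$, this implies $\|X\|_q^2\le2Kq\sqrt\ell\,c(h)\,c(\ell)$.

A general $f$ with $|f|_2\le1$ equals $f'+\sqrt{-1}\,f''$, where $f',f''$ are self-adjoint and $|f'|_2,|f''|_2\le1$. Hence $c(\ell)^2\le8Kq\sqrt\ell\,c(h)\,c(\ell)$. Divide by $c(\ell)$. ∎

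## 5. Proof of Theorem 1

Use the model of §3, in which $L=\Theta(\log N)$ with constants depending only on $d$. Every outcome satisfies condition (a), which also gives the last assertion of the theorem. It remains to find an outcome satisfying (b).

Take $\eta$, $C$ and $\mathcal F_L$ from Lemma 2. Choose an even **constant** $q\ge4$ with $N^{1/q}\le\exp(\eta L/2)$ for all large $N$. Iterating Proposition 6 gives, for large $N$,
$$c(L)\le N^{1/q}(8KqL)^{1+\log_2L}\le\exp(\eta L)/C.$$
Define
$$\Phi=\sum_{f\in\mathcal F_L}\frac{\operatorname{tr}\pi\big((f^*f)^{q/2}\big)}{|f|_2^{\,q}}.$$
Then $\mathbb E\Phi\le C\,c(L)^q\le\exp(\eta qL)$. The summand for $f$ is at least $(\|\pi(f)\|/|f|_2)^q$. So any outcome with $\Phi\le\exp(\eta qL)$ satisfies (b).

Fix the coins one at a time, never increasing the conditional expectation of $\Phi$. This produces such an outcome. We check that the conditional expectations can be computed exactly in polynomial time.

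Expand each $(f^*f)^{q/2}$ in the group algebra. It involves $\operatorname{poly}(N)$ words $w$, each of length at most $qL=O(\log N)$, and
$$\operatorname{tr}\pi(w)=-1+\sum_{x\in V}\mathbf 1\{wx=x\}.$$
Following $x$ along $w$ reads at most $2TqL=O(\log N)$ coins. So the event $wx=x$ is decided by an explicit decision tree with $\operatorname{poly}(N)$ leaves. Its conditional probability, given any partial assignment of the coins, is a sum over those leaves. ∎

## 6. Two complements

### A short seed

The next statement contains the "probabilistically strongly explicit" version [OW, Theorem 10.14], where the failure probability is $2^{-\Theta(\sqrt{\log N})}$.

**Theorem 9.** *There is an algorithm that, given a large $N$ and a seed of $O(\log N)$ bits, outputs in time $\operatorname{polylog}N$ a circuit computing the generators of an $N'$-lift and their inverses, where $N\le N'\le N+o(N)$. For a uniformly random seed, the lift is good with probability at least $1-1/N$.*

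As in [OW], we use small-bias generators [NN, AGHP]. From a seed of $O(\log(D/\beta))$ bits, these produce $D$ signs such that every nonempty product has expectation at most $\beta$ in absolute value. Each sign is computable in time $\operatorname{polylog}(D/\beta)$.

*Proof.* Let $n_0=2\lceil(\log N)^A\rceil$, with $A$ a large constant. Let $n$ be the least multiple of $n_0$ with $n^2\ge N$, and put $N'=n^2=N+o(N)$.

Apply Lemma 4 on $\mathbb Z_{n_0}^2$, which takes time $\operatorname{polylog}N$. Extend the matchings to $V=\mathbb Z_n^2$ by
$$\mu_s(x+n_0y)=\mu_s(x)+n_0y,\qquad x\in\{0,\dots,n_0-1\}^2.$$
Reduction modulo $n_0$ commutes with these matchings and with the involutions of Lemma 3. So (1) holds on $V$ with $g=\Theta(A\log\log N)$. Lemma 5 and Proposition 6 therefore hold with $L=\Theta(A\log\log N)$, where the implied constants depend only on $d$.

Let $q$ be the least even integer with $(N')^{1/q}\le\exp(\eta L/5)$. Then $qL=O(\log N)$. Fix $J$ with $(d+1)^{2^{-J}}\le\exp(\eta/5)$. Apply Proposition 6 just $J$ times, and then the trivial bound $c(\ell)\le(N')^{1/q}(d+1)^\ell$. If $A$ is large enough,
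$$c(L)\le(8KqL)^J(N')^{1/q}(d+1)^{L/2^J}\le\exp(3\eta L/5).$$

Since $qL=O(\log N)$, the expansion in §5 writes $\Phi$ as a linear combination of $\operatorname{poly}(N)$ indicators of subcubes, with coefficients of magnitude $\operatorname{poly}(N)$. The Fourier coefficients of such an indicator have total absolute value $1$. So drawing the coins from a generator with sufficiently small $\beta=1/\operatorname{poly}(N)$ changes $\mathbb E\Phi$ by at most $1$.

By Markov's inequality, with probability at least $1-1/N$,
$$\Phi\le N(C+1)\exp(3\eta qL/5)\le\exp(\eta qL),$$
and then the lift is good. Evaluating $\sigma_s(x)$ takes $O(1)$ arithmetic operations, table look-ups and generator bits, which gives the circuit. ∎

### Nonbacktracking operators

Finally we recover [OW, Theorem 8.1], without its assumption that the weights have bounded inverses. Its requirement of an acyclic neighbourhood follows from the last assertion of Theorem 1.

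Return to $\Gamma=\mathbb Z_2^{*d}*\mathbb Z^{*e}$, and let $s,s'$ range over the generators and their inverses. Given matrix weights $a_s$, the nonbacktracking polynomial is
$$\mathcal B=\sum_sb_s\,s,\qquad b_s=\sum_{s'\ne s^{-1}}E_{s's}\otimes a_{s'},$$
where the $E_{s's}$ are matrix units. Write $\operatorname{rad}$ for the spectral radius.

**Corollary 10.** *The lifts in Theorems 1 and 9 can also be made to satisfy $\operatorname{rad}\pi(\mathcal B)\le\operatorname{rad}\lambda(\mathcal B)+\varepsilon$ for all weights of size at most $r\times r$ and Frobenius norm at most $R$.*

*Proof.* We have $b_{s^{-1}}b_s=0$. So the squared Frobenius norms of the coefficients of $\mathcal B^t$ sum to $\operatorname{tr}\Psi^t(I)$, where $\Psi$ is the positive map $\Psi(U)=\sum_sb_sUb_s^*$.

Haagerup's inequality [Ha, Jo] states that $\|\lambda(f)\|\le\operatorname{poly}(1+\deg f)\,|f|_2$ for scalar polynomials on $\Gamma$. Together with $|f|_2\le\|\lambda(f)\|$ and Gelfand's formula, it gives $\operatorname{rad}\lambda(\mathcal B)=(\operatorname{rad}\Psi)^{1/2}$; compare [BC]. This is a continuous function of the weights.

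Along $t=2^j$, the continuous functions $\|\lambda(\mathcal B^t)\|^{1/t}$ decrease to $\operatorname{rad}\lambda(\mathcal B)$. By Dini's theorem, a single $t$ gives error at most $\varepsilon/2$ for all the weights. Apply Theorem 1 or 9 to the polynomials $(\mathcal B^t)^*\mathcal B^t$, with accuracy $(\varepsilon/2)^{2t}$. Then
$$\operatorname{rad}\pi(\mathcal B)\le\|\pi(\mathcal B^t)\|^{1/t}\le\|\lambda(\mathcal B^t)\|^{1/t}+\varepsilon/2\le\operatorname{rad}\lambda(\mathcal B)+\varepsilon.\qquad∎$$
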